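# The exact learning-rate threshold for stochastic gradient descent in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sirignano and Spiliopoulos proved that stochastic gradient descent in continuous time drives the gradient of its nonconvex objective to zero almost surely when the learning rate is square integrable. We determine exactly which nonincreasing learning rates give this guarantee under their model assumptions: those with $\int\alpha_t\,dt=\infty$ and $\int\alpha_t^{7/3}dt<\infty$. For $\alpha_t=(1+t)^{-a}$ the exact range is $3/7<a\le1$, rather than $1/2<a\le 1$. More generally, for objectives of smoothness $k\in[2,3]$ the exact exponent is $3-2/k$. No coercivity, boundedness of the iterates, or condition on the critical set is used.

## 1. Introduction

### 1.1 Setting

We observe a diffusion in $\mathbb R^m$,
$$dX_t=f^*(X_t)\,dt+\sigma\,dW_t,$$
with invariant law $\pi$, and fit a drift $f(x,\theta)$ with $\theta\in\mathbb R^n$. Put
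$$g(x,\theta)=\tfrac12|\sigma^{-1}(f(x,\theta)-f^*(x))|^2,\qquad \bar g(\theta)=\int g(x,\theta)\,\pi(dx).$$
Stochastic gradient descent in continuous time (SGDCT) is
$$\begin{aligned}d\theta_t&=\alpha_t\nabla_\theta f(X_t,\theta_t)(\sigma\sigma^\top)^{-1}\big(dX_t-f(X_t,\theta_t)\,dt\big)\\&=-\alpha_t\nabla_\theta g(X_t,\theta_t)\,dt+\alpha_t\Gamma(X_t,\theta_t)\,dW_t,\end{aligned}\tag{1}$$
where $\Gamma=\nabla_\theta f\,(\sigma^{\top})^{-1}$. A *learning rate* $\alpha$ is a positive, deterministic, locally absolutely continuous function on $[0,\infty)$. Initial values are deterministic; random ones are handled by conditioning. The symbol $|\cdot|$ denotes the Euclidean or Frobenius norm.

For $k\in[2,3]$, let $\mathcal M_k$ be the class of models satisfying the following for some constants $K,q$.

**(A1)** The matrix $\sigma$ is invertible. The drift $f^*$ is locally Lipschitz, has polynomial growth, and $\langle x,f^*(x)\rangle\to-\infty$ as $|x|\to\infty$.

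**(A2)** The function $f$ is Borel and $C^1$ in $\theta$, and $\bar g$ is finite. The quantities $|\nabla_\theta f|$, $|\nabla_\theta g|$ and the Lipschitz constant of $\nabla_\theta g(x,\cdot)$ are at most $K(1+|x|)^q$. For $x$ in any bounded set, $\nabla_\theta f$ is Lipschitz in $\theta$ uniformly in $x$, and $\nabla_\theta g$ is Hölder in $x$ uniformly in $\theta$.

**(A3)** $\bar g\in C^2$ and $|\nabla^2\bar g(\theta)-\nabla^2\bar g(\theta')|\le K|\theta-\theta'|^{k-2}$.

Under (A1) and (A2), equation (1) is well posed and $\nabla\bar g$ is bounded and Lipschitz. The model assumptions of [1], namely Conditions 2.2 and 2.3 there, imply membership in $\mathcal M_3$.

### 1.2 Previous results

Sirignano and Spiliopoulos [1, Theorem 2.4] proved that $\nabla\bar g(\theta_t)\to0$ almost surely under their model assumptions if
$$\int_0^\infty\alpha=\infty,\quad\int_0^\infty\alpha^2<\infty,\quad\int_0^\infty|\alpha'|<\infty,\quad \alpha_t^2t^{1/2+\delta}\to0\ \text{ for some }\delta>0.\tag{2}$$
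This extends the discrete-time theorem of Bertsekas and Tsitsiklis [2], which also requires square summability. The sequel [3] allows growth in $\theta$ under a recurrence condition and proves a central limit theorem, which [4] quantifies. The almost sure theorem of [3] and the results of [4] use $\alpha_t\asymp1/t$. The theorem of Dereich and Kassing [5] on SDEs with vanishing noise also lies in the square-integrable range.

Almost sure convergence with more slowly decreasing steps is known in discrete time under additional global structure:

- bounded iterates and a Sard-type condition on the critical values (Benaïm [6]);
- a coercive objective that is smooth enough for Sard's theorem (Mertikopoulos et al. [7], Jin et al. [8]);
- a globally stable equilibrium or a nonexpansive mean map (Lauand and Meyn [9], Nguyen et al. [10]).

None of this structure is available in the setting of [1]. To my knowledge, square integrability has remained the best known condition there.

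### 1.3 New results

Fix $k\in[2,3]$ and set
$$\nu=k-2,\qquad p=3-\frac2k .$$

**Theorem 1.** *Consider a model in $\mathcal M_k$ and a learning rate with $\int_0^\infty|\alpha'|<\infty$ and*
$$\int_0^\infty\alpha_t\,dt=\infty,\qquad\int_0^\infty\alpha_t^{p}\,dt<\infty.\tag{3}$$
*Then, almost surely, $\bar g(\theta_t)$ converges to a finite limit and $\nabla\bar g(\theta_t)\to0$.*

**Theorem 2.** *Let $\alpha$ be any nonincreasing learning rate that violates (3), and let $\varepsilon>0$. There is a model in $\mathcal M_k$ for which*
$$\mathbb P\big(\nabla\bar g(\theta_t)\to0\big)\le\varepsilon .$$
*In this model $X$ is an Ornstein–Uhlenbeck process, $n\le3$, $f\in C^\infty$, and $\bar g$ is bounded. For $k=3$ it satisfies Conditions 2.2 and 2.3 of [1].*

**Corollary.** *For a nonincreasing learning rate, the conclusion of [1, Theorem 2.4] holds for every model allowed there if and only if $\int\alpha=\infty$ and $\int\alpha^{7/3}<\infty$.*

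In particular, the schedule $\alpha_t=(1+t)^{-1/2}$ is always admissible, and the last condition in (2) is unnecessary. The case $k=2$ shows that the classical exponent $2$ is the exact one for objectives with one derivative fewer than [1] assumes. The counterexample in Theorem 2 depends on $\alpha$, so an individual model may well tolerate slower decay.

The scaling behind $7/3$ appears in the finite-horizon analysis of Fang, Lin and Zhang [11]. They run SGD with a constant step $\eta$ for about $\eta^{-7/3}$ steps, up to logarithms, and output an averaged iterate. That result concerns neither almost sure convergence of the trajectory nor necessity, and our proof is different.

The obstacle to Theorem 1 is the Itô correction in $d\bar g(\theta_t)$, which has order $\alpha_t^2$. We divert the noise acting in directions of nonnegative curvature into an auxiliary damped process. The remaining noise then has an Itô correction of favourable sign, up to a small error. For Theorem 2 we build a landscape on which the noise carries the parameter uphill, by the Brownian ratchet mechanism known in physics [12].

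## 2. A convergence theorem for noisy gradient flows

By the *drift* of an Itô process we mean its $dt$ coefficient. We first record a continuous-time form of the Robbins–Siegmund lemma [13].

**Lemma 3.** *Let $Y\ge0$ be an Itô process whose drift is at most $\gamma_t(1+Y_t)-D_t$. Here $\gamma,D\ge0$ are progressively measurable and $\int_0^\infty\gamma<\infty$ a.s. Then, almost surely, $Y_t$ has a finite limit and $\int_0^\infty D<\infty$.*

*Proof.* Put $e_t=\exp(-\int_0^t\gamma)$. The process $e_t(1+Y_t)+\int_0^te_sD_s\,ds$ is a nonnegative local supermartingale, so it has a finite limit. Its second summand is monotone, so both summands converge. Since $e_\infty>0$, the claims follow. ∎

For a symmetric matrix $S$, write $S=S^+-S^-$ for its spectral decomposition into positive and negative parts. The second estimate below uses the standard identity of eigenvector perturbation theory.

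**Lemma 4.** *For symmetric matrices $S,T$ and any vector $z$,*
$$|S^--T^-|\le|S-T|,\qquad|\langle S^-z,T^+z\rangle|\le|S-T|\,|z|\,|S^-z|.$$

*Proof.* The matrix $S^-$ is the metric projection of $-S$ onto the convex cone of positive semidefinite matrices. This gives the first bound.

For the second, take orthonormal eigenvectors $Su_i=-s_iu_i$ and $Tv_j=t_jv_j$ with $s_i,t_j>0$, spanning the ranges of $S^-$ and $T^+$. Then
$$\langle u_i,(T-S)v_j\rangle=(s_i+t_j)\langle u_i,v_j\rangle,$$
so $t_j|\langle u_i,v_j\rangle|\le|\langle u_i,(T-S)v_j\rangle|$. Hence
$$|\langle S^-z,T^+z\rangle|\le\sum_{i,j}s_i|\langle z,u_i\rangle|\,|\langle z,v_j\rangle|\,|\langle u_i,(T-S)v_j\rangle|.$$
Apply Cauchy–Schwarz in $(i,j)$. ∎

Throughout, $\varrho$ is a smooth probability density supported in the unit ball of $\mathbb R^n$.

**Proposition 5.** *Let $G\in C^2(\mathbb R^n)$ be nonnegative, with bounded gradient and bounded $\nu$-Hölder Hessian. Let $\alpha$ be a learning rate with $\int\alpha=\infty$. Suppose*
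$$d\vartheta_t=\big(-\alpha_t\nabla G(\vartheta_t)+\alpha_tb_t+c_t\big)dt+\alpha_t\Sigma_t\,dW_t,\tag{4}$$
*where $b,c,\Sigma$ are progressively measurable and*
$$\gamma_t:=\alpha_t^p|\Sigma_t|^{2p-2}+\alpha_t|b_t|^2+|c_t|$$
*is almost surely integrable on $[0,\infty)$. Then, almost surely, $G(\vartheta_t)$ has a finite limit and $\nabla G(\vartheta_t)\to0$.*

*Proof.* Constants $C$ and $O(\cdot)$ are deterministic, and $|z|^0=1$. We often omit the time index.

**Step 1: a damped process.** Let $A_t$ be bounded positive semidefinite matrices and let $\Pi_t$ be orthogonal projections, both progressively measurable. Define $z$ by $z_0=0$ and
$$dz=\big(-\alpha Az-\alpha|z|^\nu z+\alpha b+c\big)dt+\alpha\Pi\Sigma\,dW.\tag{5}$$
The input is additive, and $z\mapsto Az+|z|^\nu z$ is locally Lipschitz and monotone. So (5) has a unique global adapted solution.

Write $R=|z|^{1+\nu}$. We claim that almost surely
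$$z_t\to0,\qquad\int_0^\infty\Big(\alpha R^2+\alpha|z|^\nu\langle z,Az\rangle+\alpha^2|z|^\nu|\Sigma|^2\Big)dt<\infty.\tag{6}$$

Since $(k-1)/2\le1$, the drift of $|z|^k/k$ is at most
$$-\alpha R^2-\alpha|z|^\nu\langle z,Az\rangle+\alpha R|b|+R|c|+\alpha^2|z|^\nu|\Sigma|^2 .$$
For $\nu>0$, the exponents $(2+2\nu)/\nu$ and $(2+2\nu)/(2+\nu)=p-1$ are conjugate. Young's inequality applied to $|z|^\nu\cdot\alpha|\Sigma|^2$ therefore gives
$$\alpha^2|z|^\nu|\Sigma|^2\le\tfrac14\alpha R^2+C\alpha^p|\Sigma|^{2p-2}.\tag{7}$$
For $\nu=0$, (7) is trivial. Also $R|b|\le\frac14R^2+|b|^2$ and $R\le1+|z|^k$. Thus the drift of $|z|^k/k$ is at most
$$C\gamma(1+|z|^k)-\tfrac12\alpha R^2-\alpha|z|^\nu\langle z,Az\rangle.$$
Lemma 3 and (7) show that the integral in (6) is finite and that $|z_t|$ converges. The limit is zero because $\int\alpha R^2<\infty$ and $\int\alpha=\infty$. This proves (6).

**Step 2: $G(\vartheta_t)$ converges.** If $\nu=0$, then $p=2$, the drift of $G(\vartheta)$ is at most $C\gamma$, and Lemma 3 applies. Assume for the rest of this step that $\nu>0$.

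*A Lyapunov function.* Let $\mathsf H=\nabla^2G$. By Lemma 4, $\mathsf H^-$ is bounded and $\nu$-Hölder. Define
$$Q(y,r)=\int\mathsf H^-(y+r\xi)\,\varrho(\xi)\,d\xi,\qquad\Psi(y,z)=G(y)+\langle z,Q(y,|z|)z\rangle\ge0 .$$
We have $|Q(y,r)-\mathsf H^-(y)|\le Cr^\nu$. For $r>0$, $Q$ is smooth and its derivatives of order $i=1,2$ in $(y,r)$ are $O(r^{\nu-i})$. Indeed, the corresponding derivatives of the kernel $r^{-n}\varrho((\cdot-y)/r)$ have integral zero, have $L^1$ norm $O(r^{-i})$, and are supported within distance $r$ of $y$.

Consequently, for $z\ne0$,
$$\begin{gathered}\nabla_y\Psi=\nabla G(y)+O(R),\qquad\nabla_z\Psi=2Qz+\mu z,\\ \nabla^2\Psi=\begin{pmatrix}\mathsf H(y)&0\\0&2\mathsf H^-(y)\end{pmatrix}+O(|z|^\nu),\end{gathered}\tag{8}$$
where $Q=Q(y,|z|)$, and $\mu=\langle z,\partial_rQ\,z\rangle/|z|=O(|z|^\nu)$ is a scalar. These derivatives extend continuously across the subspace $\{z=0\}$. Hence $\Psi\in C^2$, and (8) holds everywhere if we set $\mu=0$ at $z=0$.

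*The decomposition.* Let $H_t=\mathsf H(\vartheta_t)$. In (5), take $A=H^++H^-$ and let $\Pi$ be the projection onto $\ker H^-$. Put
$$y=\vartheta-z,\qquad h=H^-z.$$
Subtracting (5) from (4) gives
$$dy=\alpha w\,dt+\alpha(I-\Pi)\Sigma\,dW,\qquad w=-\nabla G(\vartheta)+Az+|z|^\nu z .$$
Since $\nabla G(\vartheta)=\nabla G(y)+Hz+O(R)$ and $A-H=2H^-$,
$$\nabla G(y)=-w+2h+O(R).\tag{9}$$
We now bound the four contributions to the drift of $\Psi(y_t,z_t)$.

(i) *The drift of $y$.* By (8) and (9), this contributes at most
$$\alpha\big(-|w|^2+2\langle h,w\rangle+CR|w|\big).$$

(ii) *The term $-\alpha Az$ in the drift of $z$.* For $|\xi|\le1$, the matrix $S=\mathsf H(y+|z|\xi)$ satisfies $|S-H|\le C|z|^\nu$. Lemma 4 gives
$$S^-z=h+O(R),\qquad|\langle S^-z,H^+z\rangle|\le CR(|h|+R).$$
Averaging over $\xi$ yields $Qz=h+O(R)$ and
$$\langle Qz,Az\rangle=\langle Qz,h\rangle+\langle Qz,H^+z\rangle\ge|h|^2-CR(|h|+R).$$
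So the contribution $-\alpha\langle\nabla_z\Psi,Az\rangle$ is at most
$$\alpha\big(-2|h|^2+CR(|h|+R)+C|z|^\nu\langle z,Az\rangle\big).$$

(iii) *The rest of the drift of $z$.* Since $\nabla_z\Psi=2h+O(R)$, this contributes at most
$$C(|h|+R)(\alpha R+\alpha|b|+|c|).$$

(iv) *The Itô correction.* In the Hessian formula in (8) we may replace $\mathsf H(y)$ by $H$, at a cost $O(|z|^\nu)$. Now
$$(I-\Pi)H(I-\Pi)=-H^-\le0,\qquad\Pi H^-\Pi=0 .$$
The correction is therefore at most $C\alpha^2|z|^\nu|\Sigma|^2$.

The leading terms in (i) and (ii) satisfy
$$-|w|^2+2\langle h,w\rangle-2|h|^2\le-\tfrac13\big(|w|^2+|h|^2\big).$$
Use this with Young's inequality to absorb the terms $\alpha R|w|$, $\alpha R|h|$ and $\alpha|b||h|$, and note that $|h|\le C|z|$. The drift of $\Psi$ is then at most
$$C\Big(\alpha R^2+\alpha|z|^\nu\langle z,Az\rangle+\alpha^2|z|^\nu|\Sigma|^2+\alpha|b|^2+(|z|+R)|c|\Big).$$
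This is almost surely integrable, by (6) and the hypothesis on $\gamma$. By Lemma 3, $\Psi(y_t,z_t)$ has a finite limit. Since $z_t\to0$, $Q$ is bounded and $G$ is Lipschitz, $G(\vartheta_t)$ has the same limit.

**Step 3: the gradient vanishes.** Let $\zeta$ solve (5) with $A=0$ and $\Pi=I$. Then $\zeta_t\to0$ by Step 1, and $\bar y=\vartheta-\zeta$ is absolutely continuous. In the time variable $s=\int_0^t\alpha$, almost surely,
$$\frac{d\bar y}{ds}=-\nabla G(\vartheta)+|\zeta|^\nu\zeta=-\nabla G(\bar y)+o(1).$$
It follows that
$$\frac d{ds}G(\bar y)=-|\nabla G(\bar y)|^2+o(1).$$
By Step 2, $G(\bar y)$ converges, so $\int_s^{s+1}|\nabla G(\bar y)|^2\to0$. Along each path the integrand is Lipschitz in $s$, and therefore it tends to zero. Since $\vartheta-\bar y\to0$, we conclude that $\nabla G(\vartheta_t)\to0$. ∎

## 3. Proof of Theorem 1

As in [1], we remove the dependence on $X$ with a Poisson equation. Mollifying its solution lets us use only Lipschitz continuity of $\nabla_\theta g$ in $\theta$. In this section $P(x)$ denotes a function of the form $C(1+|x|)^{q'}$, which may change from line to line, and $\mathcal L$ is the generator of $X$.

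**The Poisson equation.** We use two results of Pardoux and Veretennikov, both valid under (A1).

- By [15, Proposition 1 and Remark 2], the invariant law $\pi$ exists, is unique, and has all moments. For every $r>0$ there is a $P$ such that, for all $t$ and $x$,
$$\mathbb E_x|X_t|^r+(1+t)^r\,\|\mathbb P_x(X_t\in\cdot)-\pi\|_{TV}\le P(x).\tag{10}$$
- By [14, Theorem 1], if $\phi$ has polynomial growth and $\int\phi\,d\pi=0$, then $\mathcal S\phi(x)=-\int_0^\infty\mathbb E_x\phi(X_t)\,dt$ lies in $W^{2,r}_{\rm loc}$ for every finite $r>1$ and solves $\mathcal L\mathcal S\phi=\phi$.

Suppose in addition that $|\phi|\le N(1+|x|)^q$. Then
$$|\mathcal S\phi(x)|+|\nabla\mathcal S\phi(x)|\le NP(x),\tag{11}$$
with $P$ independent of $\phi$ and $N$. The bound on $\mathcal S\phi$ follows from (10) and Cauchy–Schwarz. For the gradient, let $B$ be the ball about $x$ of radius $\rho=(1+\sup_{|x'-x|\le1}|f^*(x')|)^{-1}$. After rescaling $B$ to the unit ball, the drift coefficient is bounded by $1$. The interior $W^{2,r}$ estimate [16, Theorem 9.11] with $r>m$ and Sobolev embedding then give
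$$|\nabla\mathcal S\phi(x)|\le C\big(\rho^{-1}\sup_B|\mathcal S\phi|+\rho\sup_B|\phi|\big).$$
This proves (11), since $f^*$ has polynomial growth.

Now set $\phi(x,\theta)=\nabla_\theta g(x,\theta)-\nabla\bar g(\theta)$ and $v(\cdot,\theta)=\mathcal S\phi(\cdot,\theta)$. By (A2), (11) and linearity, $v$ and $D_xv$ are bounded by $P(x)$ and are Lipschitz in $\theta$ with constant $P(x)$. Here $D$ denotes the Jacobian. By interior Schauder theory, $v(\cdot,\theta)$ is $C^2$, with second derivatives that are locally bounded and locally Hölder uniformly in $\theta$.

For $\delta>0$ put
$$v^\delta(x,\theta)=\int v(x,\theta+\delta\xi)\,\varrho(\xi)\,d\xi,$$
and define $\phi^\delta$ in the same way. Then $v^\delta$ is $C^2$ jointly in $(x,\theta,\delta)$, it solves $\mathcal Lv^\delta=\phi^\delta$, and
$$\begin{gathered}|v^\delta|+|D_xv^\delta|+|D_\theta v^\delta|+|\partial_\delta v^\delta|+|D_xD_\theta v^\delta|\le P(x),\\|D^2_\theta v^\delta|\le P(x)/\delta,\qquad|\phi^\delta-\phi|\le\delta P(x).\end{gathered}\tag{12}$$

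**The corrected process.** Define
$$\vartheta_t=\theta_t+\alpha_t\,v^{\alpha_t}(X_t,\theta_t).$$
By Itô's formula, $\vartheta$ satisfies (4) with $G=\bar g$ and
$$\begin{aligned}\Sigma&=\Gamma+(D_xv^\alpha)\sigma+\alpha(D_\theta v^\alpha)\Gamma,\\c&=\alpha'\big(v^\alpha+\alpha\,\partial_\delta v^\delta|_{\delta=\alpha}\big),\\b&=\nabla\bar g(\vartheta)-\nabla\bar g(\theta)+\phi^\alpha-\phi-\alpha(D_\theta v^\alpha)\nabla_\theta g\\&\qquad+\alpha\sum_{i,j}(\sigma\Gamma^\top)_{ij}\,\partial_{x_i}\partial_{\theta_j}v^\alpha+\frac{\alpha^2}2\sum_{i,j}(\Gamma\Gamma^\top)_{ij}\,\partial_{\theta_i}\partial_{\theta_j}v^\alpha .\end{aligned}$$
The learning rate is bounded because $\int|\alpha'|<\infty$. So (12) and (A2) give
$$|\Sigma_t|\le P(X_t),\qquad|c_t|\le|\alpha_t'|P(X_t),\qquad|b_t|\le\alpha_tP(X_t).$$
Hence $\gamma_t\le(\alpha_t^p+\alpha_t^3+|\alpha'_t|)P(X_t)$. Since $p<3$, we have $\int\alpha^3<\infty$, and (10) gives $\mathbb E\int_0^\infty\gamma<\infty$. By Proposition 5, $\bar g(\vartheta_t)$ converges and $\nabla\bar g(\vartheta_t)\to0$ almost surely.

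**Removing the correction.** For an integer $N\ge1$, let $Y_t=\alpha_t^3(1+|X_t|^2)^N$. By (A1), its drift is at most
$$C(|\alpha'_t|+\alpha_t^3)(1+|X_t|^2)^N,$$
which is almost surely integrable by (10). By Lemma 3, $Y_t$ converges. The limit is zero because $\mathbb E\int_0^\infty Y_t\,dt<\infty$.

Taking $N$ large gives $|\vartheta_t-\theta_t|\le\alpha_tP(X_t)\to0$ almost surely. Both $\bar g$ and $\nabla\bar g$ are Lipschitz, so Theorem 1 follows. ∎

## 4. Proof of Theorem 2

All our models have
$$\sigma=I,\qquad f^*(x)=-x,\qquad f(x,\theta)=-x+F(\theta).$$
Then $g=\bar g=\frac12|F|^2$, and (1) becomes
$$d\theta_t=-\alpha_t\nabla\bar g(\theta_t)\,dt+\alpha_t\nabla F(\theta_t)\,dW_t.\tag{13}$$
In each case $F$ will be smooth and bounded, with bounded first and second derivatives and $\nu$-Hölder second derivatives. Such a model lies in $\mathcal M_k$. For $k=3$ the third derivatives of $F$ are bounded too, and Conditions 2.2 and 2.3 of [1] hold.

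### 4.1 Two elementary cases

Take $n=1$, $m=2$, $\theta_0=0$ and $F(\theta)=(\cos\delta\theta,\,1+\sin\delta\theta)$. Then $\bar g=1+\sin\delta\theta$, and $Z=\delta\theta$ solves
$$dZ=\delta^2\alpha\,(-\cos Z\,dt+dB)$$
for a Brownian motion $B$.

*Suppose $\int\alpha<\infty$.* Then $\int\alpha^2<\infty$, and
$$\sup_t|Z_t|\le\delta^2\Big(\int_0^\infty\alpha+\sup_t\Big|\int_0^t\alpha\,dB\Big|\Big).$$
For small $\delta>0$, this is at most $1$ with probability at least $1-\varepsilon$. On that event $\bar g'(\theta_t)\ge\delta\cos1$ for all $t$.

*Suppose $\int\alpha e^{-1/\alpha}=\infty$.* Take $\delta=1$ and define $r_i$ by $\int_0^{r_i}\alpha=i$. The variables $N_i=\int_{r_{i-1}}^{r_i}\alpha\,dB$ are independent centred Gaussians with variance at least $\alpha_{r_i}$. Hence, for some $c>0$,
$$\sum_i\mathbb P(|N_i|\ge1)\ge c\sum_ie^{-1/\alpha_{r_i}}\ge c\int_{r_1}^\infty\alpha e^{-1/\alpha}=\infty .$$
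So $|N_i|\ge1$ infinitely often, almost surely. On the other hand, if $\cos Z_t\to0$, then $Z_t$ converges by continuity, and
$$N_i=Z_{r_i}-Z_{r_{i-1}}+\int_{r_{i-1}}^{r_i}\alpha\cos Z\,dt\to0 .$$
Thus $\mathbb P(\bar g'(\theta_t)\to0)=0$.

It remains to treat the main case,
$$\int_0^\infty\alpha^p=\infty,\qquad\int_0^\infty\alpha e^{-1/\alpha}<\infty.\tag{14}$$
In this case $\alpha_t\to0$.

### 4.2 A ratchet

On $\mathbb R^3$, write $\Delta'=\partial_1^2+\partial_2^2$. The next lemma produces a periodic potential in which noise in the first two coordinates creates a net drift in the third.

**Lemma 6.** *There are trigonometric polynomials $U,\chi$ on $\mathbb R^3$ and constants $c_0\in(0,1]$, $\kappa>1$ such that $|\chi|,|\nabla\chi|\le\frac1{10}$ and, for every $\tau\in[1,\kappa]$,*
$$\tau\Delta'\chi-\langle\nabla U,e_3+\nabla\chi\rangle\ge3c_0\quad\text{on }\mathbb R^3.\tag{15}$$

*Proof.* For $\xi\in\mathbb R^3$ put $y=\xi_1+\xi_3$ and $z=\xi_2+\xi_3$. On functions of $(y,z)$ we have $\Delta'=\partial_y^2+\partial_z^2$, which is invertible on trigonometric polynomials of mean zero. Also $\partial_3=\partial_y+\partial_z$, $|\nabla y|^2=|\nabla z|^2=2$ and $\langle\nabla y,\nabla z\rangle=1$.

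Let
$$V=\cos y+\cos z+\sin(y+z),\qquad\chi_1=\sin y+\sin z-\cos(y+z).$$
Then $\Delta'\chi_1=\partial_3V$, and
$$\begin{aligned}\langle\nabla V,\nabla\chi_1\rangle={}&-\sin(y+z)-\sin2y-\sin2z\\&+3\cos(2y+z)+3\cos(y+2z)+3\sin(2y+2z).\end{aligned}$$
Solve $\Delta'\chi_2=\langle\nabla V,\nabla\chi_1\rangle$. The only term of $\chi_2$ sharing a frequency with $V$ is $\frac12\sin(y+z)$. Since $|\nabla(y+z)|^2=6$, the mean of $\langle\nabla V,\nabla\chi_2\rangle$ is $\frac12\cdot6\cdot\frac12=\frac32$. So we can solve
$$\Delta'\chi_3=\langle\nabla V,\nabla\chi_2\rangle-\tfrac32 .$$
With $U=\delta V$ and $\chi=\delta\chi_1+\delta^2\chi_2+\delta^3\chi_3$, we obtain
$$\Delta'\chi-\langle\nabla U,e_3+\nabla\chi\rangle=-\tfrac32\delta^3-\delta^4\langle\nabla V,\nabla\chi_3\rangle .$$
For $\delta<0$ close to zero, the right side has a positive minimum and $\chi$ satisfies the stated bounds. Since $\Delta'\chi$ is bounded, (15) holds for small $c_0$ and for $\kappa$ close to $1$. ∎

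### 4.3 The landscape

We place rescaled copies of $U$ one after another along the third axis, each on a gentle upward slope. Short downward ramps between the copies prevent backward motion. Infinitely many of these ramps are steep, and they use up the height gained on the slopes.

**Time windows.** For $i\ge1$, consider the bounded interval $\{t:\kappa^{-i}<\alpha_t\le\kappa^{1-i}\}$. Attach to it the numbers $\ell=\kappa^{-i/k}$, $\lambda=\ell^{k-1}$, and $s$, the integral of $\alpha$ over the interval. Since $k(p-1)=2k-2$, the integral of $\alpha^p$ over the interval is at most $\kappa^{p-1}\lambda^2s$. So $\sum\lambda^2s=\infty$ by (14).

We make three modifications, each of which preserves this divergence.

1. Discard the intervals with $c_0\lambda s<40$. Their total contribution is finite because $\sum\lambda<\infty$.
2. Discard finitely many more, so that $\lambda\le c_0/40$ for all that remain.
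3. Shorten each interval with $\lambda^2s>1$ until $\lambda^2s=1$.

After taking closures and relabelling, we have intervals $J_j=[t_j,t_j']$ with $t_j'\le t_{j+1}$, and decreasing scales $\ell_j$. With $\lambda_j=\ell_j^{k-1}$ and $L_j=\frac14c_0\lambda_j\int_{J_j}\alpha$, they satisfy
$$\alpha_t/\ell_j^k\in[1,\kappa]\ \text{ on }J_j,\qquad L_j\ge10,\qquad\lambda_jL_j\le1,\qquad\sum_j\lambda_jL_j=\infty.\tag{16}$$
By discarding more initial intervals, we can make $\sum_j\ell_j$ as small as we wish. Note that $\lambda_j\le\ell_j\le1$.

**The objective.** Write $\theta=(\theta^1,\theta^2,u)$. Fix smooth functions $\psi,\beta:\mathbb R\to[0,1]$ such that

- $\psi=0$ on $(-\infty,1]$, $\psi=1$ on $[2,\infty)$, and $|\psi'|\le2$;
- $\beta=1$ on $[-2,2]$ and $\beta=0$ outside $[-3,3]$.

Set $a_1=0$, $a_{j+1}=a_j+L_j$, and $\eta_j(u)=\psi(u-a_j)\psi(a_{j+1}-u)$. By (16), the numbers $h_j=c_0\lambda_j\int\eta_j$ lie in $(0,1]$ and have infinite sum. Put $S_0=0$ and
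$$S_j=\frac{h_1+\dots+h_j}{\int\beta},\qquad\iota_j=\lfloor S_j\rfloor-\lfloor S_{j-1}\rfloor .$$
Then $\iota_j\in\{0,1\}$, $\iota_j=1$ infinitely often, and the partial sums of $h_j-\iota_j\int\beta$ are bounded.

Let $M\ge1$ be a constant to be fixed below, and arrange that $M\lambda_1\le1$. With $\lambda_0=\lambda_1$, define
$$d_j=\iota_j+M\lambda_{j-1}\in(0,2],$$
$$E(u)=\int_{-\infty}^u\sum_j\big(c_0\lambda_j\eta_j(r)-d_j\beta(r-a_j)\big)\,dr,$$
$$G(\theta)=E(u)+\sum_j\ell_j^k\,\eta_j(u)\,U(\theta/\ell_j).$$

The function $E$ is bounded, by the choice of $\iota_j$ and because $\sum\lambda_j<\infty$. Its derivatives of every order are bounded.

The summands in the series for $G$ have disjoint supports, and the derivatives of order $i\le3$ of the $j$th summand are $O(\ell_j^{k-i})$. The Hessian of that summand therefore has increments at most
$$C\ell_j^{\nu}\min\{1,|\theta-\theta'|/\ell_j\}\le C|\theta-\theta'|^\nu .$$
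So $G$ is smooth and bounded, with bounded gradient and bounded $\nu$-Hölder Hessian. Moreover,
$$\nabla G=-d_je_3\qquad\text{when }|u-a_j|\le1.\tag{17}$$

**The model.** Take $m=5$, $\theta_0=(0,0,1)$, a constant $\Lambda\ge2$, and
$$F=\Big(\sqrt2\cos\theta^1,\ \sqrt2\sin\theta^1,\ \sqrt2\cos\theta^2,\ \sqrt2\sin\theta^2,\ \sqrt{\Lambda+2(G-\inf G)}\Big).$$
This $F$ has the required regularity, and $\bar g=G+\text{const}$. The generator of (13) is
$$\mathcal A_t\varphi=\alpha_t\Big(-\langle\nabla G,\nabla\varphi\rangle+\alpha_t\Delta'\varphi+\frac{\alpha_t}{2F_5^2}\langle\nabla G,\nabla^2\varphi\,\nabla G\rangle\Big),\qquad F_5^2\ge\Lambda.\tag{18}$$
From now on, constants $C$ are independent of $j$, $M$, $\Lambda$ and the number of discarded intervals. In particular $|\nabla G|\le C$, because $d_j\le2$.

### 4.4 Each slope is climbed in time

Let
$$\varphi_j(\theta)=u+\ell_j\,\eta_j(u)\,\chi(\theta/\ell_j).$$
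Then $|\varphi_j-u|\le\frac1{10}$ and $|\nabla\varphi_j-e_3|\le\frac12$. Also $\alpha_t|\nabla^2\varphi_j|\le C\lambda_j$ for $t\in J_j$.

We claim that, for a suitable $M$ and all large $\Lambda$,
$$\mathcal A_t\varphi_j\ge c_0\lambda_j\alpha_t\qquad\text{for }t\in J_j,\ u\in[a_j,a_{j+1}+1].\tag{19}$$
On this strip, $\eta_i=0$ for all $i\ne j$. We split it into two parts.

If $u\in[a_j+2,a_{j+1}-2]$, then $\eta_j=1$ and $E'\le c_0\lambda_j$. Put $\tau=\alpha_t/\ell_j^k$. By (18) and (15),
$$\begin{aligned}\alpha_t^{-1}\mathcal A_t\varphi_j&\ge\lambda_j\big[\tau\Delta'\chi-\langle\nabla U,e_3+\nabla\chi\rangle\big](\theta/\ell_j)-E'\,\partial_u\varphi_j-C\lambda_j/\Lambda\\&\ge\big(3c_0-\tfrac32c_0-C/\Lambda\big)\lambda_j .\end{aligned}$$
This is at least $c_0\lambda_j$ for large $\Lambda$.

On the rest of the strip, either $\beta(u-a_j)=1$ or $\beta(u-a_{j+1})=1$. Since $d_j,d_{j+1}\ge M\lambda_j$, we have $E'\le(1-M)\lambda_j$. Also $|\nabla G-E'e_3|\le C\lambda_j$. Hence
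$$\alpha_t^{-1}\mathcal A_t\varphi_j\ge\big(\tfrac12(M-1)-C\big)\lambda_j .$$
Fix $M$ so that the bracket is at least $1$. This proves (19).

Let $\mathcal B_j$ be the event that $u_t\in[a_j,a_{j+1}+1]$ for all $t\in J_j$. On $\mathcal B_j$, the process $\varphi_j(\theta_t)$ increases by at most $L_j+2\le2L_j$ over $J_j$. By (19), its drift integrates to at least $4L_j$. So its martingale increment over $J_j$ is at most $-2L_j$ on $\mathcal B_j$.

The variance of this increment is at most
$$C\int_{J_j}\alpha^2\le C\ell_j^k\int_{J_j}\alpha\le C\ell_jL_j .$$
Chebyshev's inequality gives $\mathbb P(\mathcal B_j)\le C\ell_j$. We discard enough initial intervals in §4.3 to ensure that
$$\mathbb P\Big(\bigcup_j\mathcal B_j\Big)\le\varepsilon/2.\tag{20}$$

### 4.5 No ramp is crossed backwards

Let $T_j$ be the first time at which $u_t=a_j+1$, so that $T_1=0$. Let $T_j'$ be the first time after $T_j$ at which $u_t=a_j$. Either time is infinite if there is no such $t$.

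Fix a smooth $\omega:\mathbb R\to[0,1]$ with $\omega=1$ on $(-\infty,\frac12]$ and $\omega=0$ on $[1,\infty)$. For $T_j\le t\le T_j'$, put
$$y_t=u_t-a_j\ge0,\qquad Y_t=e^{-\Lambda y_t/\alpha_t}\,\omega(y_t)\in[0,1].$$
Then $Y=0$ at time $T_j$ and $Y=1$ at time $T_j'$, whenever these times are finite.

The drift of $Y$ vanishes when $y\ge1$. The explicit time derivative is nonpositive because $\alpha$ is nonincreasing. For $0\le y\le1$, (17) and (18) therefore bound the drift by
$$e^{-\Lambda y/\alpha}\left[\Lambda d_j\Big(-1+\frac{\Lambda d_j}{2F_5^2}\Big)\omega+\alpha d_j\Big(1-\frac{\Lambda d_j}{F_5^2}\Big)\omega'+\frac{\alpha^2d_j^2}{2F_5^2}\,\omega''\right].$$
The first term is nonpositive, since $d_j\le2$ and $F_5^2\ge\Lambda$. The other two terms vanish unless $\frac12\le y\le1$. So the drift of $Y$ is at most
$$C\alpha_te^{-\Lambda/(2\alpha_t)}\,\mathbf 1\{a_j\le u_t\le a_j+1\}.$$
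Optional stopping gives
$$\mathbb P(T_j'<\infty)\le C\int_0^\infty\alpha_te^{-\Lambda/(2\alpha_t)}\,\mathbb P(a_j\le u_t\le a_j+1)\,dt .$$
The intervals $[a_j,a_j+1]$ are disjoint, so
$$\sum_j\mathbb P(T_j'<\infty)\le C\int_0^\infty\alpha_te^{-\Lambda/(2\alpha_t)}\,dt.\tag{21}$$
By (14) and dominated convergence, the right side is at most $\varepsilon/2$ for large $\Lambda$. Fix such a $\Lambda$ for which (19) also holds.

### 4.6 Conclusion

By (20) and (21), with probability at least $1-\varepsilon$ no $\mathcal B_j$ occurs and every $T_j'$ is infinite. On this event we show by induction that $T_j\le t_j$ for all $j$.

This holds for $j=1$. If $T_j\le t_j$, then $u_t>a_j$ throughout $J_j$. Since $\mathcal B_j$ does not occur, $u_t$ exceeds $a_{j+1}+1$ at some time in $J_j$. Hence $T_{j+1}\le t_j'\le t_{j+1}$.

So every $T_j$ is finite. Moreover $T_j\to\infty$, because $u$ is continuous and $a_j\to\infty$. By (17),
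$$|\nabla\bar g(\theta_{T_j})|=d_j\ge\iota_j,$$
and $\iota_j=1$ infinitely often. Therefore $\limsup_{t\to\infty}|\nabla\bar g(\theta_t)|\ge1$ with probability at least $1-\varepsilon$. This proves Theorem 2. ∎

The Corollary follows from Theorems 1 and 2 with $k=3$, since a nonincreasing learning rate satisfies $\int|\alpha'|\le\alpha_0$.
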